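\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Bieberbach theorem for the Moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}

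\begin{abstract}
We show that the Moonshine module $V^\natural$ is the largest vertex operator algebra of its kind in all weights at once. Any unitary strongly rational vertex operator algebra with central charge 24 and no weight one vectors embeds in $V^\natural$ as a Virasoro module. In particular, the coefficients of $J$ are sharp upper bounds for the dimensions of its weight spaces. If the bound is attained in a single weight $n \geq 4$, then the algebra is $V^\natural$. The proof combines an inequality in the Lie algebra of physical states with a maximum principle for $q$-series that are positive at the cusp $0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moonshine began with the observation that the coefficients of
\[ J(\tau) = \sum_{n \geq -1} c(n) q^n = q^{-1} + 196884q + 21493760q^2 + 864299970 q^3 + \cdots \]
are dimensions of representations of the Monster $\bM$ \cite{CN79}. These representations are the weight spaces of the vertex operator algebra $V^\natural$ of Frenkel, Lepowsky and Meurman \cite{FLM88}. Their conjecture that $V^\natural$ is the only holomorphic vertex operator algebra with central charge 24 and $V_1 = 0$ was recently proved, in the strongly rational setting, in \cite{DJJR26}. That characterization assumes that there is just one irreducible module, so modular invariance fixes the character from the start. In this paper we drop that assumption, and show that $J$ and $V^\natural$ solve an extremal problem.

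Two analogies point in this direction. The first is with the Leech lattice, which attains the kissing number in dimension 24 \cite{L79,OS79} and is universally optimal \cite{CKMRV22}. The second is with univalent functions. Norton \cite{N84} expressed replicability in terms of Grunsky coefficients, and Carnahan \cite{C17} explained how these arise from the free Lie algebra in Jurisich's decomposition \cite{J98} of the Monster Lie algebra $\fm$. The best known theorem on univalent functions, conjectured by Bieberbach and proved by de Branges, says that one function maximizes all Taylor coefficients simultaneously. We show that $V^\natural$ has the same property.

All of our vertex operator algebras are simple and of CFT type, and strongly rational means in addition self-dual, rational and $C_2$-cofinite. We write $P_n(V)$ for the space of Virasoro primary vectors of weight $n$.

\begin{thm} \label{thm:main}
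Let $V$ be a unitary strongly rational vertex operator algebra of central charge $24$ with $V_1 = 0$. Then
\[ \dim P_n(V) \leq \dim P_n(V^\natural) \qquad \text{for all } n. \]
Thus $V$ is isomorphic, as a Virasoro module, to a submodule of $V^\natural$, and $\dim V_n \leq c(n-1)$ for all $n$. If either inequality is an equality for one $n \geq 4$, then $V \cong V^\natural$.
\end{thm}

The theorem places no condition on the module category of $V$, and $V$ need not have any holomorphic extension. For example, it applies to $V_L^+$ for each of the infinitely many positive definite even lattices $L$ of rank 24 without roots, and to tensor products of discrete series Virasoro algebras of total central charge 24 and their unitary extensions with $V_1=0$. We use \cite{DJJR26} only at the last step, after showing that equality forces $V$ to be holomorphic.

The proof uses two kinds of positivity. The first is the no-ghost theorem. It gives the bounds in weights 2 and 3 by a short computation in the Lie algebra of physical states of $V$. This argument is sharp only because $V^\natural$ has no Monster-invariant primary vectors of weight between 1 and 11, and in higher weights we need a different one.

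The second is positivity of the expansion of the character at the cusp $0$. Carnahan \cite{C17} remarked that the Lie algebra does not appear to detect this condition, and it was used in \cite{CKU18} to exclude most non-monstrous replicable functions. We show that it propagates the first two bounds to all weights. This is a statement about $q$-series alone, and it requires no invariance group. Write $\e(z) = e^{2\pi i z}$ and $q = \e(\tau)$.

\begin{defn}
Let $\cP$ be the set of holomorphic functions $f(\tau) = q^{-1} + \sum_{n \geq 1} a_n q^n$ on the upper half-plane $\fH$, with real coefficients, such that
\[ f(-1/w) = \int_{[-1,\infty)} \e(sw)\, d\mu_f(s) \qquad (w \in \fH) \]
for a positive measure $\mu_f$, the integral converging absolutely. We define numbers $p_n(f)$ by
\[ \eta(\tau) f(\tau) = q^{-23/24}\Big(1 - q + \sum_{n \geq 2} p_n(f) q^n\Big). \]
\end{defn}

\begin{thm} \label{thm:series}
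Let $f \in \cP$ satisfy $p_2(f) \leq p_2(J)$ and $p_3(f) \leq p_3(J)$. Then either $f = J$, or $p_n(f) < p_n(J)$ for every $n \geq 4$.
\end{thm}

The set $\cP$ is convex and contains $J$, so $f$ may be arbitrarily close to $J$. An asymptotic formula with a fixed error term therefore cannot prove the theorem: every error has to be bounded in terms of $J - f$ itself. We first move $f$ along a line segment in $\cP$ until its coefficients touch those of $J$ from below. At that point $J - f$ has non-negative coefficients, so its values on the imaginary axis control all of its values. We then show that touching in a weight $n \geq 4$ is impossible.

We borrow several ideas. The Lie algebra argument is a version of the method of Casimir vectors of Matsuo \cite{M01}, developed further in H\"ohn's conformal designs \cite{H08}. In weight 2 it is close to Matsuo's derivation of the number 196884, and our main contribution concerns the weights $n \geq 4$. The contour in Section \ref{sec:kernel} is in the style of Rademacher \cite{R38}. Auxiliary functions with a factor $\sin^2 \pi s$ come from Viazovska's work \cite{Vi17} and from the analytic conformal bootstrap \cite{HMR19}. The interpolation series in Section \ref{sec:maximum} is the one used for Beurling--Selberg extremal functions \cite{Va85}.

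Sections \ref{sec:lie} and \ref{sec:cusp} establish the two kinds of positivity. Sections \ref{sec:kernel} and \ref{sec:maximum} prove Theorem \ref{thm:series}, and Section \ref{sec:conclusion} proves Theorem \ref{thm:main} and gives some consequences. Each numerical constant in the proof comes from evaluating an elementary function at one point.

\section{The Lie algebra of physical states} \label{sec:lie}

In this section, $V$ is any unitary vertex operator algebra of central charge 24 with $V_1=0$. We work with its real form, on which the invariant bilinear form is positive definite. Let $U$ be the Virasoro subalgebra. It is the simple vacuum module of central charge 24, so it does not depend on $V$.

Let $I\!I_{1,1}$ be the lattice $\bZ^2$ with $((a,b),(a',b')) = -ab'-a'b$. Let $\fg = \fg(V)$ be the space of weight one primary vectors in $V \otimes V_{I\!I_{1,1}}$, modulo the radical of its bilinear form. We use the following facts from Sections 5 and 6 of \cite{B92}. They are applied there to $\fm = \fg(V^\natural)$, but they only need the hypotheses we have placed on $V$.

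\begin{enumerate}
\item $\fg$ is an $I\!I_{1,1}$-graded Lie algebra with bracket $[x,y] = x_0y$. An element $\alpha$ of the lattice gives an element of $\fg_{0,0}$ that acts on $\fg_\beta$ by $(\alpha,\beta)$.
\item $\fg$ has a contravariant form $\langle\, ,\rangle$, induced by the forms on the two tensor factors, and an anti-involution $x \mapsto x^*$ that exchanges $\fg_\alpha$ and $\fg_{-\alpha}$. The operator $\ad x^*$ is adjoint to $\ad x$, and $[x,y^*] = \langle x,y \rangle \alpha$ for $x,y \in \fg_\alpha$.
\item (No-ghost theorem \cite{GT72}) For $(a,b) \neq (0,0)$, the form on $\fg_{a,b}$ is positive definite, and $\fg_{a,b} \cong V_{1+ab}$. This isomorphism respects automorphisms of $V$ and orthogonal decompositions of $V$ as a Virasoro module.
\end{enumerate}

The decomposition $V = U \oplus U^\perp$ gives an orthogonal projection $\pi: \fg(V) \to \fg(U)$. We also need one fact about the Monster, which follows from the McKay--Thompson series: the Monster-invariant vectors of $V^\natural$ of weight at most 11 lie in $U$ (\cite{HL98}, see also \cite{M01}).

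\begin{prop} \label{prop:low}
For $n = 2$ and $n=3$, we have $\dim P_n(V) \leq \dim P_n(V^\natural)$.
\end{prop}
\begin{proof}
Let $\alpha = (1,n-1)$, $\beta = (1,n)$ and $\xi = (0,2n)$. For $u \in P_n(V)$, set
\[ x_u = u \otimes e^\alpha, \qquad y_u = L_{-1}u \otimes e^\beta + u \otimes \xi(-1)e^\beta. \]
Both vectors have weight one. The first is clearly primary, and the second is primary because $L_1L_{-1}u = 2nu$ and $(\xi,\beta) = -2n$. Since $(\xi,\xi) = 0$, we have $\langle x_u,x_v \rangle = (u,v)$ and $\langle y_u,y_v \rangle = 2n(u,v)$.

The bracket $[x_u^*,y_v]$ lies in $\fg_{0,1} \cong V_1 = 0$. Therefore
\[ \langle [x_u,y_u],[x_v,y_v] \rangle = \langle y_u, [[x_u^*,x_v],y_v] \rangle = -(\alpha,\beta)(u,v) \langle y_u,y_v \rangle = 2n(2n-1)(u,v)^2. \]
Let $u_1,\ldots,u_d$ be an orthonormal basis of $P_n(V)$, and set
\[ z = \sum_{i=1}^d [x_{u_i},y_{u_i}] \in \fg_{2,2n-1} \cong V_{4n-1}. \]
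This vector is independent of the basis, and $\langle z,z \rangle = 2n(2n-1)d$.

For a unit vector $u \in P_n(V)$, we claim that $\zeta = \pi[x_u,y_u] \in \fg(U)$ depends on neither $u$ nor $V$. Indeed, any pairing $(L_{-m_1} \cdots L_{-m_r}\mathbf{1}, Y(u,w)u)$ is computed from $(\mathbf{1},Y(u,w)u) = (-1)^n w^{-2n}$ by the commutation relations for a primary field of weight $n$. This determines the projection to $U$ of $Y(u,w)u$, and hence that of $Y(u,w)L_{-1}u = (L_{-1} - \partial_w)Y(u,w)u$. These are the only vertex operators of $V$ that enter the bracket.

Thus $\pi z = d\zeta$, and positive definiteness gives
\[ d^2 \langle \zeta,\zeta \rangle \leq 2n(2n-1)d. \]
When $V = V^\natural$, the vector $z$ is Monster-invariant and $4n-1 \leq 11$, so $\pi z = z$ and equality holds. Hence $\langle \zeta,\zeta \rangle = 2n(2n-1)/\dim P_n(V^\natural)$, and the claim follows.
\end{proof}

\section{Positivity at the cusp zero} \label{sec:cusp}

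Let $Z_V(\tau) = \sum_n \dim V_n\, q^{n-c/24}$ denote the character of a vertex operator algebra of central charge $c$. If $V$ is as in Section \ref{sec:lie}, then as a Virasoro module it is the direct sum of $U$ and irreducible Verma modules of lowest weight at least 2. Consequently $p_n(Z_V) = \dim P_n(V)$ for $n \geq 2$.

\begin{lem} \label{lem:rational}
Let $V$ be unitary and strongly rational, with irreducible modules $M^0 = V, M^1,\ldots,M^r$. Then $M^1,\ldots,M^r$ have positive lowest weights, and
\[ Z_V(-1/\tau) = \sum_{i=0}^r S_{0i} Z_{M^i}(\tau) \qquad \text{with all } S_{0i} > 0. \]
In particular, if $c = 24$ and $V_1 = 0$, then $Z_V \in \cP$.
\end{lem}
\begin{proof}
The irreducible modules are unitarizable by \cite{OAI26}, so their lowest weights are non-negative. A vector of weight zero in a unitary module is killed by $L_{-1}$, so it generates a copy of $V$. This proves the first claim. The transformation formula is Zhu's theorem \cite{Z96}. Given the first claim, $S_{0i}/S_{00}$ is the quantum dimension of $M^i$ and is positive, by \cite{DJX13}. Setting $\tau = i$ shows that $S_{00} > 0$.
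\end{proof}

This is our only use of \cite{OAI26}. One may avoid it by adding the customary hypothesis that the non-vacuum irreducible modules have positive lowest weights.

Periodicity of $f$ restricts the measure $\mu_f$ in the following way.

\begin{lem} \label{lem:twist}
Let $f \in \cP$. Then $\mu_f(\{-1\}) \leq 1$, and for all $v > 0$,
\begin{equation} \label{eq:twist}
\int \cos(2\pi s) \big(e^{-2\pi s/v} - e^{-2\pi sv}\big)\, d\mu_f(s) = 0.
\end{equation}
\end{lem}
\begin{proof}
Let $M(w) = f(-1/w)$. The points $-1/(1+iv)$ and $-1/(-1+i/v)$ differ by 1, so $M(1+iv) = M(-1+i/v)$. Taking real parts gives \eqref{eq:twist}. Since $\mu_f$ is positive, we also get $|M(1+iv)| \leq M(i/v) = f(iv)$. Multiply by $e^{-2\pi v}$ and let $v \to \infty$ to obtain the first claim.
\end{proof}

We will also need an element of $\cP$ that lies strictly below $J$. The McKay--Thompson series of class 2B serves this purpose.

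\begin{lem} \label{lem:barrier}
The function $T(\tau) = \eta(\tau)^{24}/\eta(2\tau)^{24} + 24$ lies in $\cP$. It satisfies $\mu_T(\{-1\}) = 0$, and $p_n(T) < p_n(J)$ for all $n \geq 2$.
\end{lem}
\begin{proof}
Let $X(\tau) = q\prod_{m \geq 1}(1+q^m)^{24}$. We have the classical identities
\[ T(-1/\tau) = 24 + 2^{12} X(\tau/2), \qquad J - T = 196608 X + 2^{24} X^2. \]
The first gives the claims about $\mu_T$. For the last claim, use the second together with Gauss's identity $\prod_{m \geq 1} (1-q^m)(1+q^m)^2 = \sum_{m \geq 0} q^{m(m+1)/2}$.
\end{proof}

\section{A kernel for the coefficients} \label{sec:kernel}

In this section and the next, we fix $n \geq 4$ and set
\[ y = \sqrt{n - 23/24} > \sqrt{3}, \qquad t = \frac{4}{3y}, \qquad t_1 = \frac{3}{2y}, \qquad w_0 = 1 + \sqrt{1-t_1^2} + it_1. \]
Then $|w_0|^2 = 2\re w_0$, so $\tau_0 = -1/w_0$ equals $-\frac12 + iv_0$ with $v_0 = t_1/|w_0|^2 < \frac12$. We have
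\begin{equation} \label{eq:parameters}
\frac1y < t < t_1 < \frac y2, \qquad 3 \leq |w_0|^2 \leq \min(4,y^2), \qquad 2\pi y^2 v_0 \leq \pi y, \qquad \frac{1}{v_0} \leq \frac{8y}{3}.
\end{equation}
Here $|w_0|^2 \leq y^2$ is equivalent to $(y^2-3)(y^4-y^2-3) \geq 0$. We always write $w = -1/\tau$. On the horizontal segment from $\tau_0$ to $\tau_0+1$, we have $\im w \geq t_1$ and $|w| \leq 8y/3$.

\begin{defn}
For real $s$, set
\[ k(s) = \int_{\tau_0}^{\tau_0+1} \eta(\tau)\, \e(sw - y^2\tau)\, d\tau, \qquad K = k(-1), \qquad L = Ke^{-2\pi y}. \]
\end{defn}

The symmetry $\tau \mapsto -\bar\tau$ shows that $k$ is real. Fourier inversion and Fubini's theorem give
\begin{equation} \label{eq:coefficient}
p_n(f) = \int k(s)\, d\mu_f(s) \qquad (f \in \cP).
\end{equation}

\begin{lem} \label{lem:negative}
We have $L \geq 0.7e^{6y}/y$. Let $-1 \leq s \leq 0$ and $h = s+1$. Then $|k(s)| \leq 2Ke^{-2\pi yh}$, and
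\[ \frac{e^{2\pi yh} k(s)}{K} \leq \begin{cases} 1 - 0.2h - 2.18h^2 & 0 \leq h \leq 1/3, \\ 0.69 & 1/3 \leq h \leq 1. \end{cases} \]
\end{lem}
\begin{proof}
Let $a = 23/24 - h$. The transformation law of $\eta$ and the pentagonal number theorem give
\[ \eta(\tau)\e(sw) = (-i\tau)^{-1/2} \Big( \e(-aw) + \sum_{m \geq 1} \epsilon_m \e\big((m+s+\tfrac{1}{24})w\big) \Big), \qquad \epsilon_m \in \{0,\pm 1\}. \]
For the first term, we extend the contour by the two vertical half-lines that descend from $\tau_0$ and $\tau_0+1$. Expanding $\e(a/\tau)$ and applying Hankel's formula for $1/\Gamma$, we find that the integral over the extended contour is $(\sqrt2/y)\cosh(4\pi y\sqrt{a})$.

Set $\phi(h) = e^{4\pi y\sqrt a}/(\sqrt2 y)$ if $a \geq 0$, and $\phi(h) = 0$ otherwise. Then $k(s) = \phi(h) + r_0 + r_1 + r_2$, where $r_0$ is the rest of the hyperbolic cosine, $-r_1$ is the integral over the half-lines, and $r_2$ comes from the sum over $m$.

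On the half-lines we have $|w| \leq 2$ and $-1 \leq \im w \leq t_1$, so $|\e(-aw)| \leq e^{\pi/12}e^{\pi y(1-h)}$. Using \eqref{eq:parameters}, we obtain
\[ |r_0| \leq 1, \qquad |r_1| \leq \frac{\sqrt2 e^{\pi/12}}{\pi y^2} e^{\pi y(2-h)}, \qquad |r_2| \leq \sqrt{\frac{8y}{3}}\, \frac{e^{\pi y + 2\pi t_1(1-h)}}{e^{2\pi t_1}-1} \leq 0.18 y^{3/2} e^{\pi y(2-h)}. \]
These three bounds add up to at most $0.3y^{3/2}e^{\pi y(2-h)}$. When $h \leq 1/3$, differentiation in $h$ multiplies each of them by at most $16\pi y/3$.

Let $R(h) = e^{2\pi yh}(r_0+r_1+r_2)$, so that $K = \phi(0) + R(0)$. Since $4\pi\sqrt{23/24} > 2\pi + 6$, we get $L \geq 0.7e^{6y}/y$. It follows that
\[ |R(h)| \leq 0.43Ky^{5/2}e^{-(6-\pi h)y}, \]
and that for $h \leq 1/3$, $|R'(h)|$ is at most $24y$ times this bound. The factors multiplying $K$ decrease in $y$, and evaluation at $y = \sqrt3$ gives
\[ |R(0)| \leq 10^{-4}K, \qquad |R(h)| \leq 0.013K \quad (h \leq 1), \qquad |R'(h)| \leq 0.014K \quad (h \leq 1/3). \]

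With $\kappa = \sqrt{23/24}$, we have $\sqrt{a} \leq \kappa - h/(2\kappa) - h^2/(8\kappa^3)$ when $a \geq 0$. Since $2\pi y(1/\kappa - 1) > 0.23$ and $\pi y/(2\kappa^3) > 2.9$, this gives $e^{2\pi yh}\phi(h) \leq \phi(0)e^{-x}$, where $x = 0.23h + 2.9h^2$. The bound on $|k(s)|$ follows, and
\[ e^{2\pi yh}k(s) \leq Ke^{-x} + R(h) - R(0)e^{-x}. \]
For $h \leq 1/3$, we have $e^{-x} \leq 1 - x + x^2/2 \leq 1 - 0.23h - 2.18h^2$ and $|R(h) - R(0)e^{-x}| \leq 0.02hK$. For $h \geq 1/3$, we have $e^{-x} \leq 0.672$ and $|R(h) - R(0)e^{-x}| \leq 0.014K$.
\end{proof}

\begin{lem} \label{lem:positive}
Let $\gamma(s) = e^{2\pi ts}k(s)$ and $\lambda = 2\pi(t_1-t) = \pi/(3y)$.
\begin{enumerate}
\item For $s \geq 0$, we have $|\gamma(s)| \leq 0.31Le^{-\pi y/2}$.
\item For $s \geq 1/2$ and $j = 0,1,2$, we have
\[ |\gamma^{(j)}(s)| \leq \frac{L}{42y^3}\,(2\pi y)^j\, \frac{e^{-\lambda s}}{s}. \]
\end{enumerate}
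\end{lem}
\begin{proof}
The function $(\im\tau)^{1/4}|\eta(\tau)|$ is $SL_2(\bZ)$-invariant, and the product formula shows that it is at most $0.78$ on the standard fundamental domain. Estimating along the horizontal segment, we get
\[ |\gamma(s)| \leq 0.78(8y/3)^{1/4}e^{\pi y} \leq y^{1/4}e^{\pi y}. \]
The first claim follows, because $y^{5/4}e^{-(6-3\pi/2)y}/0.7$ is decreasing for $y \geq \sqrt3$, and is less than $0.31$ at $\sqrt3$.

For $s > 0$, the integrand decays as $\tau \to 0$ between the rays through $\tau_0$ and $\tau_0+1$. We may therefore integrate along the two segments that join these points to $0$. On the first segment, set $w = xw_0$ with $x \geq 1$. This gives
\[ \gamma(s) = 2\re \int_1^\infty \eta(\tau_0/x)\, \e\big(s(xw_0 - it) - y^2\tau_0/x\big)\, \frac{dx}{x^2w_0}. \]
We have $|xw_0 - it| \leq xy$, $|\e(-y^2\tau_0/x)| \leq e^{\pi y}$, and $|\eta(\tau_0/x)| \leq 0.78(x|w_0|^2/t_1)^{1/4}$. Hence for $j \leq 2$,
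\[ |\gamma^{(j)}(s)| \leq 1.56\,(3t_1)^{-1/4}e^{\pi y}(2\pi y)^j e^{2\pi ts} \int_1^\infty x^{1/4}e^{-2\pi st_1x}\,dx. \]
By Jensen's inequality, the last integral is at most $(1 + \frac{1}{2\pi st_1})^{1/4} e^{-2\pi st_1}/(2\pi st_1)$. For $s \geq 1/2$ we have $1 + \frac{1}{2\pi st_1} \leq 0.8y$, so
\[ |\gamma^{(j)}(s)| \leq 0.11y^{3/2}e^{\pi y}(2\pi y)^j e^{-\lambda s}/s. \]
Finally, $y^{11/2}e^{-(6-\pi)y}$ takes its maximum at $y = 5.5/(6-\pi)$, where it is less than $0.15$, and $0.11 \cdot 0.15/0.7 < 1/42$.
\end{proof}

\begin{cor} \label{cor:limit}
For any $f \in \cP$, the ratio $p_n(f)/K$ tends to $\mu_f(\{-1\})$ as $n \to \infty$.
\end{cor}
\begin{proof}
We use \eqref{eq:coefficient}. By Lemma \ref{lem:negative} and dominated convergence, the interval $[-1,0]$ contributes $K(\mu_f(\{-1\}) + o(1))$. By Lemma \ref{lem:positive}, the rest is at most
\[ L\int e^{-2\pi ts}\,d\mu_f(s) = Lf(i/t) = O(Ke^{-\pi y/2}) \]
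in absolute value.
\end{proof}

\section{The maximum principle} \label{sec:maximum}

The measure $\mu_J$ is supported on $\Sigma = \{-1,1,2,3,\ldots\}$. We now construct a majorant of $k$ that agrees with $k$ on $\Sigma$. Set $Y = y + 0.34$, so that $t + 1/t \leq Y \leq 1.2y$, and define
\[ \Theta(s) = K\Big(\frac{11}{12}e^{-2\pi y(s+1)} + \frac{1}{12}e^{-2\pi Y(s+1)}\Big), \qquad g(s) = e^{2\pi ts}\big(\Theta(s) - k(s)\big). \]
Let $S(x) = (\sin \pi x/\pi x)^2$. We interpolate $g$ to first order at the positive integers by
\[ b(s) = \sum_{m \geq 1} \big(g(m) + g'(m)(s-m)\big)S(s-m). \]

\begin{lem} \label{lem:sums}
With $\sigma = L/(52y^2)$, we have $\sum_{m \geq 1}|g(m)| \leq \sigma$ and $\sum_{m \geq 1}|g'(m)| \leq 2\pi y\sigma$.
\end{lem}
\begin{proof}
For $s \geq 0$, the function $e^{2\pi ts}\Theta(s)$ is at most $Le^{-2\pi(y-t)s}$. Its derivative is at most $2\pi y$ times this bound in absolute value, because $Ye^{-0.68\pi} < y$. Summing the bound over the positive integers gives
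\[ \frac{L}{e^{2\pi(y-t)}-1} \leq \frac{3L}{421y^2}, \]
the worst case being $y = \sqrt3$. To sum the bounds on $\gamma$ from Lemma \ref{lem:positive}, we apply the inequality $\log x \log(1-x) \leq (\log 2)^2$ at $x = e^{-\lambda}$. It gives $\sum_{m \geq 1} e^{-\lambda m}/m \leq (\log 2)^2/\lambda \leq y/2$. The lemma follows, since $3/421 + 1/84 < 1/52$.
\end{proof}

\begin{lem} \label{lem:majorant}
The function
\[ \Psi(s) = \Theta(s) - k(s) - e^{-2\pi ts}b(s) + \frac{L}{5}\sin^2(\pi s)\big(e^{-2\pi s/y} - e^{-2\pi sy}\big) \]
vanishes on $\Sigma$ and is non-negative on $[-1,\infty)$.
\end{lem}
\begin{proof}
Vanishing on $\Sigma$ follows from $\Theta(-1) = k(-1)$, $b(-1) = 0$, and $b(m) = g(m)$ for $m \geq 1$.

Let $G_m = |g(m)| + \frac12|g'(m)|$. By Lemma \ref{lem:sums}, $\sum_m G_m \leq (1+\pi y)\sigma \leq 0.042L$. If $|s-m| \geq 1/2$, the $m$th term of $b(s)$ has absolute value at most $(4/\pi^2)G_m\sin^2\pi s$. In particular,
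\begin{equation} \label{eq:b-small}
|b(s)| \leq 0.02L\sin^2\pi s \qquad (s \leq 1/2).
\end{equation}
We consider three ranges.

Suppose $-1 \leq s \leq 0$, and let $h = s+1$. We have $e^{2\pi yh}\Theta(s)/K \geq \max(1-0.18h, 11/12)$. Since $2.18 > 0.22\pi^2$ and $11/12 - 0.69 > 0.22$, Lemma \ref{lem:negative} gives
\[ \Theta(s) - k(s) \geq 0.22L\sin^2(\pi s)e^{-2\pi sy}. \]
In this range $e^{-2\pi ts} \leq e^{-2\pi sy}$, so \eqref{eq:b-small} implies $\Psi(s) \geq 0$.

Suppose $0 \leq s \leq 1/2$. By Lemma \ref{lem:positive}, \eqref{eq:b-small}, and the inequality $t > 1/y$,
\[ e^{2\pi ts}\Psi(s)/L \geq \Big(\frac{11}{12} - \frac15\Big)e^{-2\pi sy} + 0.18\sin^2\pi s - 0.31e^{-\pi y/2}. \]
The first term exceeds the third in absolute value when $s \leq 1/4$, and the second does so when $s \geq 1/4$.

Suppose $s \geq 1/2$, and write $s = m+x$ with $m \geq 1$ an integer and $|x| \leq 1/2$. The function $e^{2\pi ts}\Theta(s)$ is convex, so Lemma \ref{lem:positive} gives $g'' \geq -8\pi^2L/(42y)$ on $[1/2,\infty)$. Since $x^2 \leq \frac14\sin^2\pi s$, Taylor's theorem gives
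\[ g(s) \geq g(m) + g'(m)x - 0.136L\sin^2\pi s. \]
From $|\tan \pi x| \geq |\pi x|$ we get $1 - S(x) \leq \sin^2\pi s$. Together with the bound on the other terms of $b$, this gives
\[ |b(s) - g(m) - g'(m)x| \leq 0.042L\sin^2\pi s. \]
Finally, $e^{2\pi ts}(e^{-2\pi s/y} - e^{-2\pi sy}) \geq 1 - e^{-\pi(y-1/y)} > 0.97$. Since $0.97/5 > 0.136 + 0.042$, we have $\Psi(s) \geq 0$.
\end{proof}

\begin{prop} \label{prop:maximum}
Let $f \in \cP$ satisfy $f \neq J$ and $p_m(f) \leq p_m(J)$ for all $m \geq 2$. Then $p_n(f) < p_n(J)$ for all $n \geq 4$.
\end{prop}
\begin{proof}
Let $D = J-f$. The series $\eta D$ and $1/\eta$ have non-negative coefficients, so $D$ does too. Moreover, $D = O(q)$. Thus $E(v) = D(i/v)$ is positive, and
\begin{equation} \label{eq:domination}
|D(\tau)| \leq e^{-2\pi(\im\tau - 1/Y)}E(Y) \qquad \text{whenever } \im\tau \geq 1/Y.
\end{equation}

Write $\Lambda(\varphi) = \int\varphi\,d\mu_J - \int\varphi\,d\mu_f$. All functions to which we apply $\Lambda$ decay exponentially, so the integrals converge. We have $\Lambda(\e(sw)) = D(-1/w)$ and $\Lambda(k) = p_n(J) - p_n(f)$. By Lemma \ref{lem:majorant}, $\Lambda(\Psi) \leq 0$. We now evaluate $\Lambda$ on the other three terms of $\Psi$.

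First, directly from the definitions,
\[ \Lambda(\Theta) = \frac{11}{12}LE(y) + \frac{e^{-0.68\pi}}{12}LE(Y) \geq \frac{11}{12}LE(y) + 0.009LE(Y). \]
Second, applying \eqref{eq:twist} to both $J$ and $f$,
\[ \Lambda\big(2\sin^2(\pi s)(e^{-2\pi s/y} - e^{-2\pi sy})\big) = E(1/y) - E(y) \geq -E(y). \]

For the third term, we use the formulas
\[ S(x) = \int_{-1}^1 (1-|u|)\e(ux)\,du, \qquad xS(x) = \frac{1}{2\pi i}\int_{-1}^1 \operatorname{sgn}(u)\e(ux)\,du. \]
Together with Lemma \ref{lem:sums}, they show that $b(s) = \int_{-1}^1 B(u)\e(us)\,du$ for a function $B$ with $|B(u)| \leq (1-|u|+y)\sigma$. Hence
\[ \Lambda(e^{-2\pi ts}b(s)) = \int_{-1}^1 B(u)\,D\Big(\frac{-1}{u+it}\Big)\,du. \]
For $|u| \leq 1$ we have
\[ 1+t^2 - (2-|u|)(u^2+t^2) = (1-|u|)(1+|u|-u^2-t^2) \geq 0, \]
and therefore
\[ \im\frac{-1}{u+it} = \frac{t}{u^2+t^2} \geq \frac{2-|u|}{t+1/t} \geq \frac{2-|u|}{Y}. \]
Applying \eqref{eq:domination} and substituting $x = 1-|u|$, we get
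\[ |\Lambda(e^{-2\pi ts}b(s))| \leq 2\sigma E(Y)\int_0^\infty (x+y)e^{-2\pi x/Y}\,dx = \frac{Y(Y+2\pi y)}{2\pi^2}\,\sigma E(Y) \leq 0.009LE(Y). \]

We substitute these three estimates into $\Lambda(\Psi) \leq 0$. The terms with $E(Y)$ cancel, and we are left with
\[ p_n(J) - p_n(f) \geq \Big(\frac{11}{12} - \frac{1}{10}\Big)LE(y) > 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
By Proposition \ref{prop:maximum}, it suffices to show that $p_n(f) \leq p_n(J)$ for all $n$. Let $T$ be the function in Lemma \ref{lem:barrier}, and set
\[ \ell_n = \frac{p_n(f) - p_n(J)}{p_n(J) - p_n(T)} \qquad (n \geq 2). \]
The denominators are positive. By Corollary \ref{cor:limit} and Lemma \ref{lem:twist}, $\ell_n$ tends to $\mu_f(\{-1\}) - 1 \leq 0$.

Suppose some $\ell_n$ is positive. Then the sequence attains a maximum $\ell > 0$, and the hypothesis on $f$ implies that this happens at an index $n_0 \geq 4$. The function $F = (f + \ell T)/(1+\ell)$ lies in $\cP$, and satisfies $p_n(F) \leq p_n(J)$ for all $n$, with equality at $n_0$. Since $p_2(F) < p_2(J)$, we have $F \neq J$. This contradicts Proposition \ref{prop:maximum}.
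\end{proof}

\section{Maximality of the Moonshine module} \label{sec:conclusion}

We first record what we have proved without any rationality hypothesis.

\begin{thm} \label{thm:general}
Let $V$ be a unitary vertex operator algebra of central charge $24$ with $V_1 = 0$, and suppose $Z_V \in \cP$. Then $\dim P_n(V) \leq \dim P_n(V^\natural)$ for all $n$. Unless $Z_V = J$, the inequality is strict for all $n \geq 4$.
\end{thm}
\begin{proof}
Proposition \ref{prop:low} supplies the hypotheses of Theorem \ref{thm:series} for $f = Z_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rational}, we may apply Theorem \ref{thm:general}. Both $V$ and $V^\natural$ are completely reducible Virasoro modules, so the bounds on primary vectors give an embedding, and hence the bounds on $\dim V_n$. If $\dim V_n = c(n-1)$, then the embedding is onto in weight $n$, so $\dim P_n(V) = \dim P_n(V^\natural)$.

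Thus, either equality in a weight $n \geq 4$ implies $Z_V = J$. Lemma \ref{lem:rational} then gives
\[ (1 - S_{00})J = \sum_{i=1}^r S_{0i}Z_{M^i}. \]
The right side has no $q^{-1}$ term, so $S_{00} = 1$. Since all $S_{0i}$ are positive, $r = 0$, so $V$ is holomorphic. Theorem 1.1 of \cite{DJJR26} states that a strongly rational holomorphic vertex operator algebra of central charge 24 with $V_1 = 0$ is isomorphic to $V^\natural$.
\end{proof}

By the no-ghost theorem, we obtain an extremal characterization of the Monster Lie algebra, and of the Monster, in which modular invariance is a conclusion.

\begin{cor}
Let $V$ be as in Theorem \ref{thm:main}. Then $\dim\fg(V)_{a,b} \leq \dim\fm_{a,b}$ for all $(a,b)$. If equality holds for one root with $ab \geq 3$, then $\fg(V) \cong \fm$ and $\Aut(V) \cong \bM$.
\end{cor}

Because Theorem \ref{thm:general} allows continuous measures, it also applies in smaller central charge.

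\begin{cor}
Let $V$ be a unitary strongly rational vertex operator algebra of central charge $c \leq 23$ with $V_1 = 0$. Then each coefficient of
\[ \Big(\sum_{n \geq 0}\dim V_n\,q^{n-1}\Big)\prod_{m \geq 2}(1-q^m)^{-1} \]
is at most the corresponding coefficient of $J$. In particular, $\dim V_n \leq c(n-1)$ for all $n$.
\end{cor}
\begin{proof}
Let $W$ be the simple Virasoro vertex operator algebra of central charge $24-c \geq 1$. It is unitary, and the displayed series is $Z_{V \otimes W}$. With $\delta = (23-c)/24 \geq 0$, we have $Z_W = q^{-\delta}(1-q)/\eta$, and a Gaussian integral gives
\[ Z_W(-1/\tau) = \frac{2\sqrt2}{\eta(\tau)}\int_0^\infty \Big(\cosh\big(4\pi x\sqrt{\delta}\big) - \cosh\big(4\pi x\sqrt{\delta-1}\big)\Big)q^{x^2}\,dx. \]
The expression in parentheses is non-negative, and the exponents of $q$ are at least $-1/24$. Multiplying by the expansion in Lemma \ref{lem:rational}, we see that $Z_{V \otimes W} \in \cP$. Now apply Theorem \ref{thm:general} to $V \otimes W$.
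\end{proof}

\begin{rem}
Our argument does not treat the cases of equality in weights 2 and 3, and it uses $V_1 = 0$ in both halves. All holomorphic vertex operator algebras of central charge 24 have $\dim V_n = c(n-1)$ for $n \geq 2$, so it is natural to ask whether the bound on $\dim V_n$ in these weights survives when $V_1 \neq 0$. We also do not know whether the conditions on $p_2$ and $p_3$ in Theorem \ref{thm:series} hold automatically on $\cP$. If they do, then unitarity in Theorem \ref{thm:main} can be replaced by positivity of the lowest weights of the non-vacuum modules.
\end{rem}

\end{document}
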